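\documentclass[10pt]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks[4]

\newcommand{\HH}{\mathcal{H}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\E}[1]{\mathbb{E}\left\{#1\right\}}
\newcommand{\pk}[1]{\mathbb{P}\left\{#1\right\}}
\newcommand{\vk}[1]{{\boldsymbol{#1}}}
\newcommand{\bt}{{\boldsymbol{\theta}}}
\newcommand{\QED}{\hfill $\Box$}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{remarks}[theo]{Remarks}

\begin{document}

\title[Component-wise extrema of two-dimensional Brownian motion]{A short proof of the exact asymptotics of component-wise extrema of two-dimensional Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:}
For a correlated two-dimensional Brownian motion $(X_1,X_2)$ and $\mu_1,\mu_2>0$, D\c{e}bicki, Ji and Rolski used the double-sum method to find the exact asymptotics of
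\[
\pk{\sup_{t\ge0}\bigl(X_1(t)-\mu_1t\bigr)>u,\ \sup_{s\ge0}\bigl(X_2(s)-\mu_2s\bigr)>u},\qquad u\to\infty .
\]
We give a short, self-contained proof of their result. It rests on an exponential change of measure in two identities, one at a first passage time and one at a last exit time. The same argument covers the critical correlation for which they gave only bounds, and expresses their Pickands--Piterbarg constant as a single expectation.

{\bf Key Words:} Two-dimensional Brownian motion; exact asymptotics; component-wise extrema; change of measure; last exit decomposition.

{\bf AMS Classification:} Primary 60G15; secondary 60G70, 60J65

\section{Introduction}

A basic question about two dependent lines of business is how likely it is that both are eventually ruined, possibly at different times. In the Brownian model one takes a process $\vk X(t)=(X_1(t),X_2(t))^\top$, $t\ge0$, which is a two-dimensional Brownian motion with standard components and correlation $\rho\in(-1,1)$. For $0<\mu_1\le\mu_2$ put
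\[
Y_i(t)=X_i(t)-\mu_it,\qquad Q_i=\sup_{t\ge0}Y_i(t),\qquad i=1,2 .
\]
The quantity of interest is
\[
P(u):=\pk{Q_1>u,\ Q_2>u},\qquad u\to\infty .
\]

D\c{e}bicki, Ji and Rolski obtained the logarithmic asymptotics of $P(u)$ in \cite{DJR19} and the exact asymptotics in \cite{DJR20}. The proof in \cite{DJR20}, the only one we know of, treats $(X_1(t),X_2(s))$ as a Gaussian field. It starts from the two-layer minimisation problem solved in \cite{DJR19}, cuts a neighbourhood of the minimiser into small cells, and estimates the contributions of cells and of pairs of cells. For large $\rho$, and for the positivity of the constant, it also uses results on simultaneous ruin from \cite{Ji18,DHJR18}. For simultaneous ruin of random walks and L\'evy processes see \cite{PB,BP}.

In this contribution we use the Markov property instead. When the first component reaches $u$, the chance that the other follows is an explicit exponential function of the gap between them. For small and for large $\rho$, a change of measure cancels this function. What remains is the probability that a given component arrives first, which tends to $1$, or to $1/2$ if the new drifts are equal. For intermediate $\rho$ we split the event according to the last time at which both exceedances still lie ahead. The pieces are disjoint, so no double sum appears, and they add up to a convolution with the Green function of a Brownian motion with drift. No result of \cite{DJR19,DJR20,Ji18,DHJR18} is used.

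The tools are classical. The closest precedent for the first argument is the work of Avram, Palmowski and Pistorius \cite{APP08}. Their Corollary 1 is an analogue of our Proposition \ref{prop:first} for two components driven by the same one-dimensional process. In their Section 4, following Glasserman and Wang \cite{GW97}, they decide which component is ruined first by the law of large numbers under a tilted measure. The second argument adapts the last exit approach to hitting probabilities of Chung \cite{Chung73}, and the relation between capacity and the growth of the Wiener sausage, see Spitzer \cite{Spi64}. In extreme value theory, counting last exceedances as an alternative to the double sum appears in Albin \cite{Alb90} and Albin and Choi \cite{AC10}. A formula like \eqref{eq:Hformula} below was given for discrete one-dimensional Pickands constants by D\c{e}bicki and Hashorva \cite{DH17}.

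Section \ref{s:main} states the two theorems and Section \ref{s:tilt} prepares the change of measure. The theorems are proved in Sections \ref{s:p1} and \ref{s:p2}, and the Appendix contains the proofs of the lemmas.

We end this section with some notation. Bold letters denote column vectors in $\R^2$, and $\vk 1=(1,1)^\top$. With $\Sigma$ the covariance matrix of $\vk X(1)$, we write
\[
\langle\vk x,\vk y\rangle=\vk x^\top\Sigma^{-1}\vk y,\qquad \|\vk x\|^2=\langle\vk x,\vk x\rangle=\frac{x_1^2+x_2^2-2\rho x_1x_2}{1-\rho^2},\qquad |\vk x|=|x_1|+|x_2| .
\]
The sign $\sim$ means that the ratio of the two sides tends to $1$. The letter $C$ stands for finite constants that depend only on $\rho,\mu_1,\mu_2$. Statements of \cite{DHJR18,DJR20} are quoted from the arXiv versions.

\section{Main results}\label{s:main}

We keep the notation of \cite{DJR20}. Let
\[
\hat\rho_1=\frac{\mu_1+\mu_2-\sqrt{(\mu_1+\mu_2)^2-4\mu_1(\mu_2-\mu_1)}}{4\mu_1},\qquad
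\hat\rho_2=\frac{\mu_1+\mu_2}{2\mu_2},
\]
and
\begin{equation}\label{eq:star}
t^*=\frac{\|\vk1\|}{\|\vk\mu\|}=\sqrt{\frac{2(1-\rho)}{\mu_1^2+\mu_2^2-2\rho\mu_1\mu_2}},\qquad
\bt^*=\Sigma^{-1}(\vk\mu+\vk1/t^*).
\end{equation}
The vector $\bt^*$ is written $\Sigma_*^{-1}\vk b_*$ in \cite{DJR20}. For $T,S>0$ put $\triangle_{T,S}=\{(t,s):0\le t\wedge s\le T,\ |t-s|\le S\}$ and
\[
\HH(T,S)=\int_{\R^2}e^{\vk x^\top\bt^*}\,\pk{\exists_{(t,s)\in\triangle_{T,S}}\ Y_1(t)>x_1,\ Y_2(s)>x_2}d\vk x .
\]
The Pickands--Piterbarg constant of the problem is
\[
\widetilde\HH=\lim_{S\to\infty}\lim_{T\to\infty}\frac{\HH(T,S)}{T}.
\]
The existence of these limits for $\hat\rho_1<\rho<\hat\rho_2$ is part of the statements below.

\begin{theo}\label{thm:1}
If $\mu_1<\mu_2$, then, as $u\to\infty$,
\[
P(u)\sim
\begin{cases}
e^{-2(\mu_2+(1-2\rho)\mu_1)u}, & \text{if } -1<\rho<\hat\rho_1;\\[2pt]
\frac12\,e^{-2(\mu_2+(1-2\rho)\mu_1)u}, & \text{if } \rho=\hat\rho_1;\\[2pt]
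\frac{\widetilde\HH\sqrt{t^*}}{2\sqrt{\pi(1-\rho)}}\,u^{-1/2}e^{-\frac{\mu_1+\mu_2+2/t^*}{1+\rho}u}, & \text{if } \hat\rho_1<\rho<\hat\rho_2;\\[4pt]
\frac12\,e^{-2\mu_2u}, & \text{if } \rho=\hat\rho_2;\\[2pt]
e^{-2\mu_2u}, & \text{if } \hat\rho_2<\rho<1 .
\end{cases}
\]
In the third case
\begin{equation}\label{eq:Hbound}
0<\frac{\vk\mu^\top\bt^*}{\theta_1^*\theta_2^*}\le\widetilde\HH<\infty .
\end{equation}
\end{theo}

\begin{remarks}
(a). This is Theorem 2.1 of \cite{DJR20} with the case $\rho=\hat\rho_2$ added. For that case it is shown there that the limit points of $e^{2\mu_2u}P(u)$ lie in $[1/2,1]$.

(b). The lower bound for $\widetilde\HH$ printed in \cite[Theorem 2.1]{DJR20} is $t^*/16$ times the one in \eqref{eq:Hbound}. The factor $t^*$ is a misprint, and with it the bound fails for small drifts. Indeed, replace $\vk\mu$ by $c\vk\mu$. Then $t^*$ and $\bt^*$ become $t^*/c$ and $c\bt^*$, and by Brownian scaling $\HH(T,S)$ becomes $c^{-2}\HH(c^2T,c^2S)$. So $\widetilde\HH$ is unchanged, while the printed bound is divided by $c$. The factor is absent from \cite[Theorem 3.1]{DHJR18}, when written in terms of $\bt^*$, and from \cite[Theorem 2.3]{DJR20}. Inequality \eqref{eq:Hbound} improves the intended bound by a factor of $16$.

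(c). Let $Q_i'=\sup_{t\ge1}Y_i(t)$. For $\hat\rho_1<\rho<\hat\rho_2$, Lemma \ref{lem:H} and Fubini's theorem give
\begin{equation}\label{eq:Hformula}
\widetilde\HH=\frac1{\theta_1^*\theta_2^*}\,\E{e^{\theta_1^*Q_1+\theta_2^*Q_2}-e^{\theta_1^*Q_1'+\theta_2^*Q_2'}} .
\end{equation}
\end{remarks}

For equal drifts we recover Theorem 2.3 of \cite{DJR20}, with $1+\rho$ in place of the lower bound $(1+\rho)/16$.

\begin{theo}\label{thm:2}
If $\mu_1=\mu_2=\mu$, then, as $u\to\infty$,
\[
P(u)\sim
\begin{cases}
2\,e^{-4(1-\rho)\mu u}, & \text{if } -1<\rho<0;\\[2pt]
e^{-4\mu u}, & \text{if } \rho=0;\\[2pt]
\frac{\widetilde\HH}{2\sqrt{\pi\mu(1-\rho)}}\,u^{-1/2}e^{-\frac{4\mu}{1+\rho}u}, & \text{if } 0<\rho<1 .
\end{cases}
\]
In the third case $1+\rho\le\widetilde\HH<\infty$.
\end{theo}

\section{Analysis of the change of measure}\label{s:tilt}

We work on the canonical space of $\vk Y=(Y_1,Y_2)^\top$ and use two textbook facts, see, e.g., \cite[Section 3.5]{KS91}. The first is
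\begin{equation}\label{eq:exp}
\pk{Q_i>x}=e^{-2\mu_ix},\qquad x\ge0 .
\end{equation}
For the second, let $\PP_\bt$ be the law under which $\vk Y$ is a Brownian motion with covariance matrix $\Sigma$ and drift
\[
\vk d=\Sigma\bt-\vk\mu .
\]
Let $\CC$ be the set of $\bt$ such that $\EE\{e^{\bt^\top\vk Y(t)}\}=1$ for all $t$. This is the ellipse $\bt^\top\Sigma\bt-2\bt^\top\vk\mu=0$, whose equation can be written in three ways:
\begin{equation}\label{eq:C}
\theta_1(\theta_1-2\mu_1)+\theta_2(\theta_2+2\rho\theta_1-2\mu_2)=\bt^\top(\vk d-\vk\mu)=\|\vk d\|^2-\|\vk\mu\|^2=0 .
\end{equation}
By Girsanov's theorem, for $\bt\in\CC$, a stopping time $\sigma$ and an $\mathcal F_\sigma$-measurable $\xi\ge0$,
\begin{equation}\label{eq:gir}
\E{\xi\,e^{\bt^\top\vk Y(\sigma)};\ \sigma<\infty}=\EE_\bt\{\xi;\ \sigma<\infty\}.
\end{equation}

For $u>0$ define the first passage time and the gap at that time by
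\[
\tau=\inf\{t\ge0:\max(Y_1(t),Y_2(t))=u\},\qquad D=Y_2(\tau)-Y_1(\tau).
\]
Any condition on $D$ is understood to include $\tau<\infty$.

\begin{prop}\label{prop:first}
There is a decomposition $P(u)=P_+(u)+P_-(u)$ such that, for every $\bt\in\CC$,
\begin{align*}
P_+(u)&=e^{-(\theta_1+\theta_2)u}\,\EE_\bt\bigl\{e^{-(2\mu_1-\theta_1)|D|};\ D\ge0\bigr\},\\
P_-(u)&=e^{-(\theta_1+\theta_2)u}\,\EE_\bt\bigl\{e^{-(2\mu_2-\theta_2)|D|};\ D<0\bigr\}.
\end{align*}
\end{prop}

\begin{proof}
Let $P_+(u)=\pk{Q_1>u,Q_2>u,D\ge0}$, and define $P_-(u)$ likewise with $D<0$. On $\{D\ge0\}$ we have $\vk Y(\tau)=(u-|D|,u)^\top$. By the strong Markov property and \eqref{eq:exp}, $Y_2$ then exceeds $u$ almost surely, and $Y_1$ does so with conditional probability $e^{-2\mu_1|D|}$. Thus $P_+(u)=\EE\{e^{-2\mu_1|D|};D\ge0\}$. Now apply \eqref{eq:gir}, noting that $\bt^\top\vk Y(\tau)=(\theta_1+\theta_2)u-\theta_1|D|$. For $P_-(u)$ exchange the components.
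\end{proof}

The first lemma describes the gap for large $u$, and the second locates $\bt^*$. Both are proved in Appendix \ref{app}.

\begin{lem}\label{lem:gap}
If $\max(d_1,d_2)>0$, then $\PP_\bt\{\tau<\infty\}=1$. Moreover, as $u\to\infty$, $|D|\to\infty$ in $\PP_\bt$-probability, and $\PP_\bt\{D\ge0\}$ tends to $1$, $1/2$ or $0$ according as $d_2>d_1$, $d_2=d_1$ or $d_2<d_1$.
\end{lem}

\begin{lem}\label{lem:theta}
If $\hat\rho_1<\rho<\hat\rho_2$, then $0<\theta_i^*<2\mu_i$ for $i=1,2$.
\end{lem}

Finally, $\hat\rho_1$ is the smaller root of the convex quadratic
\[
h(\rho)=4\mu_1\rho^2-2(\mu_1+\mu_2)\rho+\mu_2-\mu_1 .
\]
Since $h(0)=-h(1)=\mu_2-\mu_1$ and $h(1/2)=-\mu_1$, we have $0\le\hat\rho_1<1/2$, with $\hat\rho_1=0$ only if $\mu_1=\mu_2$, and
\begin{equation}\label{eq:h}
h>0\ \text{ on }(-1,\hat\rho_1),\qquad h<0\ \text{ on }(\hat\rho_1,1).
\end{equation}

\section{Proof of Theorem \ref{thm:1}}\label{s:p1}

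We treat three scenarios, each with its own choice of $\bt\in\CC$.

\subsection{(i) Scenario $-1<\rho\le\hat\rho_1$}\label{s:low}

Put $\gamma=2(\mu_2+(1-2\rho)\mu_1)$ and take $\bt=(2\mu_1,\,2\mu_2-4\rho\mu_1)^\top$, which lies on $\CC$ by \eqref{eq:C}. Then
\[
\theta_1+\theta_2=\gamma,\qquad d_2=\mu_2-2\rho\mu_1>0,\qquad d_2-d_1=h(\rho).
\]
Proposition \ref{prop:first}, Lemma \ref{lem:gap} and \eqref{eq:h} give
\begin{equation}\label{eq:plus}
e^{\gamma u}P_+(u)=\PP_\bt\{D\ge0\}\to
\begin{cases}1,&\text{if }\rho<\hat\rho_1;\\ 1/2,&\text{if }\rho=\hat\rho_1 .\end{cases}
\end{equation}
If $\rho>0$, the same $\bt$ yields $e^{\gamma u}P_-(u)\le\EE_\bt\{e^{-4\rho\mu_1|D|}\}\to0$. If $\rho<0$, we evaluate $P_-(u)$ at the point $(2\mu_1-4\rho\mu_2,\,2\mu_2)^\top\in\CC$ instead, and obtain $e^{\gamma u}P_-(u)\le e^{4\rho(\mu_2-\mu_1)u}\to0$. If $\rho=0$, then $P(u)=e^{-\gamma u}$ by independence. \QED

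\subsection{(ii) Scenario $\hat\rho_1<\rho<\hat\rho_2$}\label{s:mid}

In this subsection $\mu_1=\mu_2$ is allowed. Take $\bt=\bt^*$. By \eqref{eq:star} we have $\vk d=\vk1/t^*$ and $\|\vk d\|=\|\vk\mu\|$, so $\bt\in\CC$. Also
\[
\gamma^*:=\theta_1+\theta_2=\frac{\mu_1+\mu_2+2/t^*}{1+\rho}.
\]

\subsubsection{Splitting at the last exit time}
For $r\ge0$ and $\vk x\in\R^2$ let
\[
E_r(\vk x)=\{\exists_{t,s\ge r}\ Y_1(t)>x_1,\ Y_2(s)>x_2\},\qquad
f(\vk x)=e^{\bt^\top\vk x}\,\pk{E_0(\vk x)\setminus E_1(\vk x)} .
\]
The function $p(r)=e^{\gamma^*u}\,\pk{E_r(u\vk1)}$ decreases from $p(0)=e^{\gamma^*u}P(u)$ to $0$, because $Y_i(t)\to-\infty$ almost surely. By the Markov property at time $r$ and \eqref{eq:gir},
\[
p(r)-p(r+1)=\E{e^{\bt^\top\vk Y(r)}f(u\vk1-\vk Y(r))}=\EE_\bt\{f(u\vk1-\vk Y(r))\}.
\]
Integrate over $r\in(0,\infty)$. The left side gives $\int_0^1p(r)\,dr$, which lies between $p(1)=p(0)-f(u\vk1)$ and $p(0)$. Therefore
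\begin{equation}\label{eq:last}
0\le e^{\gamma^*u}P(u)-\int_{\R^2}f(\vk z)\,G(u\vk1-\vk z)\,d\vk z\le f(u\vk1),
\end{equation}
where $G$ is the time integral of the density of $\vk Y(t)$ under $\PP_\bt$:
\[
G(\vk x)=\int_0^\infty\frac1{2\pi t\sqrt{1-\rho^2}}\exp\Bigl(-\frac{\|\vk x-t\vk d\|^2}{2t}\Bigr)dt .
\]

\subsubsection{Upper bounds and estimates}
We need the decay of $f$, the behaviour of $G$ at infinity, and the integral of $f$. The proofs are in Appendix \ref{app}.

\begin{lem}\label{lem:f}
There is $\varepsilon>0$ such that $f(\vk x)\le Ce^{-\varepsilon|\vk x|}$ for all $\vk x\in\R^2$.
\end{lem}

\begin{lem}\label{lem:G}
We have $G(\vk x)\le C|\vk x|^{-1/2}$ for $\vk x\neq\vk 0$ and, for each $\vk z\in\R^2$,
\[
\lim_{u\to\infty}\sqrt u\,G(u\vk1-\vk z)=K:=\frac{\sqrt{t^*}}{2\sqrt{\pi(1-\rho)}} .
\]
\end{lem}

\begin{lem}\label{lem:H}
The limits defining $\widetilde\HH$ exist, $\widetilde\HH=\int_{\R^2}f(\vk x)\,d\vk x$, and \eqref{eq:Hbound} holds.
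\end{lem}

\subsubsection{Asymptotics of $P(u)$}
Multiply \eqref{eq:last} by $\sqrt u$. The right side tends to $0$ by Lemma \ref{lem:f}. On the set $\{\vk z:|u\vk1-\vk z|<u\}$ we have $|\vk z|>u$, so by Lemmas \ref{lem:f} and \ref{lem:G} this set contributes at most
\[
C\sqrt u\,e^{-\varepsilon u}\int_{|\vk x|<u}|\vk x|^{-1/2}d\vk x\to0 .
\]
Outside this set $\sqrt u\,G(u\vk1-\vk z)\le C$. Dominated convergence and Lemma \ref{lem:H} now give
\[
\lim_{u\to\infty}\sqrt u\,e^{\gamma^*u}P(u)=K\int_{\R^2}f(\vk z)\,d\vk z=K\widetilde\HH,
\]
as claimed. \QED

\subsection{(iii) Scenario $\hat\rho_2\le\rho<1$}

Take $\bt=(0,2\mu_2)^\top\in\CC$, for which $d_2=\mu_2>0$ and $d_1-d_2=2\mu_2(\rho-\hat\rho_2)$. By Proposition \ref{prop:first},
\[
e^{2\mu_2u}P(u)=\EE_\bt\bigl\{e^{-2\mu_1|D|};\ D\ge0\bigr\}+\PP_\bt\{D<0\}.
\]
By Lemma \ref{lem:gap} the first term tends to $0$. The second tends to $1/2$ if $\rho=\hat\rho_2$, and to $1$ if $\rho>\hat\rho_2$. \QED

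\section{Proof of Theorem \ref{thm:2}}\label{s:p2}

Here $\hat\rho_1=0$, $\hat\rho_2=1$, $t^*=1/\mu$ and $\theta_1^*=\theta_2^*=2\mu/(1+\rho)$. The case $0<\rho<1$ was proved in Section \ref{s:mid}, and the lower bound in \eqref{eq:Hbound} equals $1+\rho$. The case $\rho=0$ follows from independence. For $\rho<0$, the derivation of \eqref{eq:plus} did not use $\mu_1<\mu_2$, so $P_+(u)\sim e^{-4(1-\rho)\mu u}$. The same argument with the components exchanged gives $P_-(u)\sim e^{-4(1-\rho)\mu u}$. \QED

\appendix

\section{Proofs of Lemmas \ref{lem:gap}--\ref{lem:H}}\label{app}

In all proofs but the first, $\bt=\bt^*$ and $\vk d=\vk1/t^*$.

\subsection{Proof of Lemma \ref{lem:gap}}
Let $m=\max(d_1,d_2)$. Under $\PP_\bt$ we have $\vk Y(t)/t\to\vk d$ almost surely, so $\tau$ is finite. Since $\tau\to\infty$ as $u\to\infty$, it follows that $u/\tau\to m$ and $D/u\to(d_2-d_1)/m$ almost surely. This settles the case $d_1\ne d_2$.

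If $d_1=d_2$, then $W=Y_2-Y_1$ is a centred Brownian motion with variance $2(1-\rho)t$, and $D=W(\tau)$. We argue as in Anscombe's theorem. For $\eta>0$ and $0<\delta<1/m$, Kolmogorov's maximal inequality on each side of $u/m$ gives
\[
\PP_\bt\bigl\{|D-W(u/m)|>\eta\sqrt u\bigr\}\le\PP_\bt\{|\tau-u/m|>\delta u\}+\frac{4(1-\rho)\delta}{\eta^2}.
\]
Let $u\to\infty$ and then $\delta\to0$. It follows that $D/\sqrt u$ converges in law to a centred normal variable with variance $2(1-\rho)/m>0$, which gives both limits. \QED

\subsection{Proof of Lemma \ref{lem:theta}}
Note that $\rho>0$. If $\mu_1=\mu_2$, then $\theta_i=2\mu_i/(1+\rho)$ and the claim is clear. Let $\mu_1<\mu_2$ and $v=1/t^*$. The condition $\rho<\hat\rho_2$ reads $\mu_2-\mu_1<2(1-\rho)\mu_2$, so
\[
v^2=\mu_1\mu_2+\frac{(\mu_2-\mu_1)^2}{2(1-\rho)}\in(\mu_1^2,\mu_2^2).
\]
By \eqref{eq:C}, $\theta_1(v-\mu_1)=\theta_2(\mu_2-v)$. Hence $\theta_1$ and $\theta_2$ have the same sign, and they are positive because their sum $\gamma^*$ is. From $\Sigma\bt=\vk\mu+v\vk1$ we get $\theta_2=\mu_2+v-\rho\theta_1<2\mu_2$ and $(1-\rho)(\theta_2-\theta_1)=\mu_2-\mu_1$.

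Suppose that $\theta_1\ge2\mu_1$. Then \eqref{eq:C} forces $\theta_2\le2\mu_2-2\rho\theta_1$, whence
\[
\mu_2-\mu_1=(1-\rho)(\theta_2-\theta_1)\le(1-\rho)\bigl(2\mu_2-2(1+2\rho)\mu_1\bigr)=\mu_2-\mu_1+h(\rho).
\]
This contradicts \eqref{eq:h}. \QED

\subsection{Proof of Lemma \ref{lem:f}}
Let $M_i=\sup_{t\in[0,1]}Y_i(t)$. The event $E_0(\vk x)\setminus E_1(\vk x)$ is contained in
\[
B(\vk x)=\{M_1>x_1,\ Q_2>x_2\}\cup\{Q_1>x_1,\ M_2>x_2\}.
\]
For $\vk\lambda\in(0,2\mu_1)\times(0,2\mu_2)$, Markov's inequality gives
\[
\pk{B(\vk x)}\le e^{-\vk\lambda^\top\vk x}\,\E{e^{\lambda_1M_1+\lambda_2Q_2}+e^{\lambda_1Q_1+\lambda_2M_2}} .
\]
The expectation is finite by H\"older's inequality and \eqref{eq:exp}, since $M_i$ has all exponential moments. By Lemma \ref{lem:theta}, for small $\varepsilon>0$ all four vectors with $\lambda_i=\theta_i\pm\varepsilon$ are admissible. Choosing the signs to be those of $x_1$ and $x_2$, we obtain
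\begin{equation}\label{eq:B}
f(\vk x)\le e^{\bt^\top\vk x}\,\pk{B(\vk x)}\le Ce^{-\varepsilon|\vk x|},
\end{equation}
as required. \QED

\subsection{Proof of Lemma \ref{lem:G}}
Put $a=\|\vk x\|\|\vk d\|$ and $b=\langle\vk x,\vk d\rangle\le a$. The substitution $t=e^w\|\vk x\|/\|\vk d\|$ gives
\[
G(\vk x)=\frac{e^{b-a}}{2\pi\sqrt{1-\rho^2}}\int_\R e^{-a(\cosh w-1)}\,dw .
\]
Since $\cosh w-1\ge w^2/2$, the integral is at most $\sqrt{2\pi/a}$, which proves the bound. Setting $w=y/\sqrt a$ and using dominated convergence, we see that the integral is asymptotic to $\sqrt{2\pi/a}$ as $a\to\infty$.

Now let $\vk x=u\vk1-\vk z$. As $\vk d$ is parallel to $\vk1$, the Gram determinant $a^2-b^2$ does not depend on $u$, while $a\sim b\sim2u/((1+\rho)t^*)$. Hence $a-b\to0$ and
\[
G(u\vk1-\vk z)\sim\frac1{2\pi\sqrt{1-\rho^2}}\sqrt{\frac{\pi(1+\rho)t^*}{u}}=\frac K{\sqrt u},
\]
which is the second claim. \QED

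\subsection{Proof of Lemma \ref{lem:H}}
Consider the measure $\nu=e^{\bt^\top\vk x}d\vk x\otimes\PP$ on pairs $(\vk x,\vk Y)$, and regard $E_r$ and $B$ as sets of such pairs. By \eqref{eq:B}, $\nu(B)<\infty$. The process $\vk Z(t)=\vk x-\vk Y(t)$ is stationary under $\nu$. Indeed, if $\Gamma$ is a measurable set of paths and $\psi(\vk x)=\pk{\vk x-\vk Y(\cdot)\in\Gamma}$, then
\[
\nu\{\vk Z(r+\cdot)\in\Gamma\}=\int_{\R^2}e^{\bt^\top\vk x}\,\E{\psi(\vk x-\vk Y(r))}d\vk x=\E{e^{\bt^\top\vk Y(r)}}\int_{\R^2}e^{\bt^\top\vk z}\psi(\vk z)\,d\vk z,
\]
and the last expectation equals $1$. For $n=0,1,\ldots$ let
\[
A_n^S=\{\exists_{(t,s)\in\triangle_{1,S}}\ Z_1(n+t)<0,\ Z_2(n+s)<0\},
\]
and note that $A_0^S\subset B$. For an integer $N\ge1$ we have $\HH(N,S)=\nu(A_0^S\cup\dots\cup A_{N-1}^S)$. Split this union according to the last of the sets that occurs. By stationarity,
\[
\HH(N,S)=\sum_{n=0}^{N-1}\nu\Bigl(A_n^S\setminus\bigcup_{n<j<N}A_j^S\Bigr)=\sum_{k=0}^{N-1}\nu\Bigl(A_0^S\setminus\bigcup_{1\le j\le k}A_j^S\Bigr).
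\]
The terms of the last sum are at most $\nu(B)$, and as $k\to\infty$ they decrease to $\nu(L^S)$, where
\[
L^S=\bigcup_{j\ge0}A_j^S\setminus\bigcup_{j\ge1}A_j^S\subset B .
\]
Thus $\HH(N,S)/N\to\nu(L^S)$, and by monotonicity in $T$ also $\HH(T,S)/T\to\nu(L^S)$. As $S\to\infty$, the two unions in $L^S$ increase to $E_0$ and $E_1$, respectively. By dominated convergence,
\[
\widetilde\HH=\lim_{S\to\infty}\nu(L^S)=\nu(E_0\setminus E_1)=\int_{\R^2}f(\vk x)\,d\vk x<\infty .
\]

For the lower bound let $V=\sup_{t\in[0,T]}\bt^\top\vk Y(t)\ge0$. The integral of $e^{\bt^\top\vk x}$ over $\{x_1<Y_1(t),\,x_2<Y_2(t)\}$ equals $e^{\bt^\top\vk Y(t)}/(\theta_1\theta_2)$, and $(t,t)\in\triangle_{T,S}$ for $t\in[0,T]$. Hence $\theta_1\theta_2\HH(T,S)\ge\EE\{e^V\}$. Formula \eqref{eq:gir}, at the first passage time of $\bt^\top\vk Y$ to a level $y>0$, gives $e^y\,\pk{V\ge y}=\PP_\bt\{V\ge y\}$. Therefore
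\[
\EE\{e^V\}=1+\int_0^\infty e^y\,\pk{V\ge y}dy=1+\EE_\bt\{V\}\ge\EE_\bt\{\bt^\top\vk Y(T)\}=T\bt^\top\vk d=T\bt^\top\vk\mu ,
\]
where the last step uses \eqref{eq:C}. Since $\theta_1,\theta_2>0$, this proves \eqref{eq:Hbound}. \QED

\end{document}
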